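\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Do}{\mathcal{D}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Un}{\mathrm{U}}
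\newcommand{\Ho}{\mathrm{H}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Cohomology and chiral homology]
{Cohomology and chiral homology for the algebras of
Krichever-Novikov type attached to vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex operator algebra and a punctured Riemann surface determine a Lie
algebra of Krichever-Novikov type, spanned by the modes of all fields. Its
coinvariants define the conformal blocks. For every vertex operator algebra
of CFT type with nonzero central charge, and in every genus, the cohomology
ring of this Lie algebra is determined. It is freely generated by the
geometric 2-cocycles and one class of degree three, as Feigin and Novikov
predicted for vector fields. If the vertex algebra contains a Heisenberg
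field, then the homology with coefficients in modules is the chiral
homology of Beilinson and Drinfeld, tensored with the homology with trivial
coefficients. As an application, Schlichenmaier's uniqueness theorem for
local cocycles is extended to all these algebras.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

The Heisenberg algebra, the Virasoro algebra and the affine algebras are
spanned by the Fourier modes of a few fields of a conformal field theory.
Their test functions live on the Riemann sphere and have poles at $0$ and
$\infty$. Krichever and Novikov \cite{KN} replaced the sphere by a compact
Riemann surface $X$ of genus $g$. If poles are allowed at a set $A$ of $N$
points, one obtains the algebra $\A$ of functions, the algebra $\La$ of
vector fields, and the algebra $\Do=\La\ltimes\A$ of first order
differential operators on $U=X\setminus A$.

Two homological problems arise when these algebras are used as symmetries
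of a field theory on $X$, as in \cite{SS}. The first is to find the possible
anomalies, that is, the cohomology with trivial coefficients. Every cycle
in $U$ gives a geometric 2-cocycle. Schlichenmaier \cite{Schl} determined
the cocycles which are local with respect to a splitting $A=I\cup O$. For
$\La$ they form one line of classes, given by a cycle separating $I$ from
$O$. The Feigin-Novikov conjecture, now a theorem \cite{HK}, says that the
whole ring $\Ho^*(\La)$ is free on $2g+N-1$ classes of degree two and one of
degree three. The second problem is to find the homology with coefficients
in representations placed at the punctures. In degree zero this is dual to
the space of conformal blocks.

A general theory is described by a vertex operator algebra $V$, and no
finite set of generating fields need close under the bracket. The
substitute for $\La$ is then the Lie algebra $\Gh$ of the modes of
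\emph{all} fields of $V$, with test functions on $U$. It is known as the
chiral Lie algebra, and the conformal blocks of $V$ are defined by it
\cite{FBZ,DGT}. We write $\G$ for its quotient by the central modes of the
vacuum. In this article both problems are treated for $\G$. For every $V$ of
CFT type with central charge $c\ne0$ we prove
\begin{equation*}
\Ho^*(\G)\ \cong\ \Sym\big(\Ho_1(U,\C)\big)\otimes\Lambda(\theta).
\end{equation*}
Here a cycle stands for its geometric 2-cocycle, and $\deg\theta=3$
(Theorem \ref{T:triv}). The answer does not depend on $V$, and no
rationality or $C_2$-cofiniteness is required. If $V$ contains a Heisenberg
field, and $M$ is a tensor product of $V$-modules at the punctures, we prove
\begin{equation*}
\Ho_*(\G,M)\ \cong\ \Ho_*^{\ch}(X;V,M)\otimes\Ho_*(\G)
\end{equation*}
(Theorem \ref{T:chiral}). The first factor is the chiral homology of
Beilinson and Drinfeld \cite{BD}, their derived version of conformal blocks.
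Its definition uses forms with poles on all diagonals of all powers of the
curve. The theorem says that these poles can be omitted, so that the global
operator approach of Krichever and Novikov captures the higher conformal
blocks too.

The results seem to be new already for $g=0$ and $A=\{0,\infty\}$. There
$\Gh$ is the Lie algebra of Fourier coefficients of $V$, and we find that it
has the homology of the 3-sphere.

The article is organized as follows. Section \ref{S:setup} introduces the
algebras, and Section \ref{S:cocyc} their geometric cocycles and the chiral
chain complex. The main results are stated in Section \ref{S:results} and
proved in Section \ref{S:proofs}. The method is to let $\La$ or $\Do$ act on
a complex which we want to be acyclic. The action on its homology is
trivial, so it suffices to show that each term of the complex has no
homology over $\La$ or $\Do$. This is checked point by point on the powers
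of $U$, and comes down to Goncharova's theorem. Section \ref{S:local} gives
the application to local cocycles, and Section \ref{S:blocks} treats affine
and lattice vertex algebras.

Earlier computations concern Lie algebras spanned by finitely many fields.
For $\La$ there is the work of Kawazumi \cite{Kaw} and Wagemann \cite{Wag}
on continuous cohomology. The algebraic statement was proved by Hennion and
Kapranov \cite{HK}, and we do not use it. Teleman \cite{Tel} studied current
algebras with coefficients in integrable modules, and his results are the
model for our second formula. For Virasoro and current conformal algebras
see \cite{BKV}. Chiral homology was known to be Lie algebra homology in
degree zero, and in all degrees when $V$ is the enveloping algebra of a Lie
conformal algebra \cite[\S4.8]{BD}. For general $V$ its first group has been
studied in genus one and zero in \cite{EH,CEGH}. Some familiar ideas enter
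our proofs. Exploiting a subalgebra which acts trivially on homology goes
back to Koszul and is the first step in \cite{LQ}. Lemma \ref{L:cofree} is a
depth argument in the style of \cite{FHJLT}, and Section \ref{SS:diff} uses
the coset construction of \cite{GKO}.

\section{The multi-point algebras attached to a vertex algebra}
\label{S:setup}

\subsection{Geometric set-up and the Lie structure}

Let $X$, $A$ and $U$ be as above, with $N\ge1$. We regard $U$ as an affine
algebraic curve, with sheaves $\Oc$, $\Omega$ and $\D$ of functions,
differentials and differential operators. Lie algebra homology and
cohomology are algebraic, with no continuity imposed.

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra of CFT type, so
$V_0=\C\vac$ and $\dim V_n<\infty$. Denote its conformal vector by $\omega$
and its central charge by $c$, and put $T=L_{-1}$. A $V$-module is always
$\Z_{\ge0}$-graded with finite-dimensional components. For each $P\in A$ we
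fix a local coordinate and a module $M_P$, and we set $M=\bigotimes_PM_P$.

We recall the following from \cite[Chapters 6, 9, 19]{FBZ}. There is a
vector bundle $\V$ on $X$ with fibre $V$. It is the union of the finite rank
bundles $\V_{\le d}$ of states of weight at most $d$. A local coordinate $z$
identifies $\V$ with $V\otimes\Oc$, and $\nabla=d+T\,dz$ is a connection
independent of $z$. Put
\begin{equation*}
\Gh=\Gamma(U,\V\otimes\Omega)\big/\nabla\Gamma(U,\V).
\end{equation*}
The local formula
\begin{equation}\label{E:action}
(a\otimes f\,dz)\cdot(b\otimes f_1)
=\sum_{j\ge0}a_{(j)}b\otimes\frac{f^{(j)}f_1}{j!}
\end{equation}
defines a Lie bracket on $\Gh$. It also defines an action of $\Gh$ on
$\V|_U$ which is \emph{$\Oc$-linear} and commutes with $\nabla$. In
particular $\Gh$ acts on each fibre $\V_x\cong V$, $x\in U$. In a coordinate
$t$ centered at $x$, the element $a\otimes f\,dt$ acts as
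$\res_{t=0}Y(a,t)f(t)\,dt$. The same expression, summed over the points of
$A$, defines the action on $M$.

\begin{lemma}\label{L:proj}
On $U$ the $\D$-module $\V/\Oc\vac$ is projective. Hence there is a
$\D$-linear projection $\pi:\V\to\Oc\vac=\Oc$.
\end{lemma}
\begin{proof}
A nonzero vector in $V_n$ killed by $T$ generates a finite-dimensional
module over $\langle L_{-1},L_0,L_1\rangle$, in which the weight $-n$
occurs. So $T$ is injective on $V_n$ for $n>0$, and $V/\C\vac$ is a free
graded $\C[T]$-module. Filter $\V$ by the $\D$-submodules generated by the
$\V_{\le d}$. For $d>0$ the $d$-th quotient is
$\D\otimes_\Oc\mathcal E_d$, where $\mathcal E_d$ is a vector bundle with
fibre $V_d/TV_{d-1}$. These quotients are projective because $U$ is affine.
\end{proof}

Thus the elements $\vac\otimes\eta$ form a central subalgebra
$\Ho^1(U,\C)\subset\Gh$. It acts by zero on $\V$, and by the residue theorem
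on $M$. We define
\begin{equation*}
\G=\Gh/\Ho^1(U,\C).
\end{equation*}

\subsection{Vector fields and differential operators}\label{SS:sub}

\begin{definition}
A \emph{Heisenberg vector} is an element $\alpha\in V_1$ with $L_1\alpha=0$
and $\alpha_{(1)}\alpha=\vac$. Its \emph{Sugawara vector} is
$\omega_\alpha=\frac12\alpha_{(-1)}\alpha$.
\end{definition}

The modes of $\alpha$ satisfy $[\alpha_m,\alpha_n]=m\delta_{m,-n}$. The
modes of $\omega_\alpha$ satisfy the Virasoro relations with central charge
$1$. From now on we assume:
\begin{equation}\label{E:hyp}
c\ne0,\quad\text{or $V$ contains a Heisenberg vector $\alpha$.}
\end{equation}
Put $\nu=\omega$ if $c\ne0$, and $\nu=\omega_\alpha$ otherwise. The central
charge $c_\nu$ of $\nu$ is not zero. Consider the subspaces
\begin{equation*}
W=\C\vac+\C[T]\nu,\qquad W'=\C\vac+\C[T]\alpha+\C[T]\omega_\alpha,
\end{equation*}
the second one only if $\alpha$ exists. They are stable under $L_n$ for
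$n\ge-1$ and closed under the products $a_{(j)}b$ for $j\ge0$. So they
define subbundles of $\V$ to which the constructions above and Lemma
\ref{L:proj} apply. The algebras which take the place of $\G$ are $\La$ for
$W$ and $\Do$ for $W'$. A vector field $e\,\partial_z$ corresponds to
$-\nu\otimes e\,dz$, respectively to $-\omega_\alpha\otimes e\,dz$. A
function $f$ corresponds to $\alpha\otimes f\,dz$.

\section{Cocycles and chiral chains}\label{S:cocyc}

\subsection{Geometric cocycles}

Fix $\pi$ as in Lemma \ref{L:proj}. For $C\in\Ho_1(U,\C)$, and for
$x,y\in\G$ with lifts $\hat x,\hat y\in\Gh$, put
\begin{equation}\label{E:geom}
\gamma_C(x,y)=\frac1{2\pi\mathrm i}\int_C\pi\big([\hat x,\hat y]\big).
\end{equation}
These are the components of the cocycle of the extension $\Gh\to\G$, so
their classes do not depend on the projection. We call them the
\emph{geometric cocycles}. On vector fields $e\,\partial_z$ and
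$f\,\partial_z$, formula \eqref{E:action} gives
\begin{equation}\label{E:vec}
\gamma_C(e,f)=\frac{c_\nu}{24\pi\mathrm i}
\int_C\Big(\tfrac12(e'''f-ef''')-R\,(e'f-ef')\Big)dz,
\end{equation}
with the projective connection $R=-12\,\pi(\nu)/c_\nu$. This is $c_\nu$
times the cocycle of \cite{KN,Schl}.

\subsection{The differential graded algebra}

The space $\Gh$ is the cokernel of $\nabla$. The kernel $\C\vac$ should be
remembered too, and we do this as in \cite[4.2.12]{BD}. Choose a
quasi-isomorphism $\Pc\to\Oc$, where $\Pc$ is a non-unital commutative dg
$\D$-algebra on $U$, in homological degrees $\ge0$, with $\D$-projective
terms. One obtains it by killing cycles with free commutative algebras on
free $\D$-modules. Then
\begin{equation*}
\B=\V\otimes\Pc\otimes\Omega
\end{equation*}
is a complex of projective right $\D$-modules. For a right $\D$-module
$\mathcal N$ on a smooth affine variety $Y$, let
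$h(Y,\mathcal N)=\Gamma(Y,\mathcal N)\otimes_{\D(Y)}\Oc(Y)$ be the space of
sections modulo total derivatives. Put
\begin{equation*}
\GG=h(U,\B),\qquad \z=h(U,\Pc\otimes\Omega).
\end{equation*}
Then $\GG$ is a dg Lie algebra which acts on $\B$ by $\D$-linear maps, and
$\z$ is central in it. On projective $\D$-modules $h$ computes de Rham
cohomology. Therefore
\begin{equation}\label{E:z}
\Ho_0(\z)=\Ho^1(U,\C),\qquad \Ho_1(\z)=\C
\end{equation}
for the complex $\z$, and its other homology groups vanish. By Lemma
\ref{L:proj} the map $\GG/\z\to\G$ is a quasi-isomorphism. We write
$C_*(\GG,M)$ for the Chevalley-Eilenberg complex and $\Ho_*(\GG,M)$ for its
homology. Explicitly,
\begin{equation}\label{E:CE}
C_*(\GG,M)=\bigoplus_{n\ge0}
h\big(U^n,\B[1]^{\boxtimes n}\big)_{S_n}\otimes M .
\end{equation}

\subsection{The chiral chain complex}

Let $\Delta\subset U^n$ be the union of the diagonals. The chiral homology
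$\Ho_*^{\ch}(X;V,M)$ is the homology of
\begin{equation}\label{E:chiral}
C^{\ch}_*(V,M)=\bigoplus_{n\ge0}
h\big(U^n\setminus\Delta,\B[1]^{\boxtimes n}\big)_{S_n}\otimes M .
\end{equation}
The differential has three parts: the differential of $\Pc$, the residues of
the operator product along the diagonals, and the residues at $A$ of the
action on $M$. This is the model of \cite[4.2.12, 4.2.19]{BD}. No Dolbeault
resolution is needed, since $U$ is affine. We use two standard facts from
\cite[\S\S4.3--4.5]{BD}.

\begin{enumerate}
\item[(C1)] Restriction to $U^n\setminus\Delta$ is a map of dg
$\GG$-modules
\begin{equation*}
\rho:C_*(\GG,M)\longrightarrow C_*^{\ch}(V,M),
\end{equation*}
where $\GG$ acts on every factor $\B$ and on $M$. On both sides the action
of an element of degree zero is homotopic to zero. The homotopy is exterior
multiplication by that element, and it commutes with $\rho$.
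\item[(C2)] For the trivial vertex algebra, $C_*^{\ch}(\C,\C)$ has homology
$\C$, in degree zero.
\end{enumerate}

\section{The results on cohomology and homology}\label{S:results}

\begin{theorem}\label{T:triv}
Let $V$ be a vertex operator algebra of CFT type which has nonzero central
charge or contains a Heisenberg vector.
\newline
(a) $\Ho_q(\GG,\C)=0$ for all $q>0$.
\newline
(b) There is a class $\theta\in\Ho^3(\G,\C)$ such that
$C\mapsto[\gamma_C]$ extends to an isomorphism of graded algebras
\begin{equation*}
\Sym\big(\Ho_1(U,\C)\big)\otimes\Lambda(\theta)\ \cong\ \Ho^*(\G,\C).
\end{equation*}
In particular $\dim\Ho^2(\G,\C)=2g+N-1$.
\newline
(c) $\Ho^*(\Gh,\C)=\Lambda(\theta)$, and $\Gh$ is the universal central
extension of $\G$.
\end{theorem}

\begin{theorem}\label{T:chiral}
Let $V$ be a vertex operator algebra of CFT type which contains a Heisenberg
vector, and let $M_P$, $P\in A$, be $V$-modules.
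\newline
(a) The map $\rho$ induces an isomorphism
$\Ho_*(\GG,M)\cong\Ho_*^{\ch}(X;V,M)$.
\newline
(b) There is an isomorphism of graded vector spaces
\begin{equation*}
\Ho_*(\G,M)\ \cong\ \Ho_*^{\ch}(X;V,M)\otimes\Ho_*(\G,\C).
\end{equation*}
\end{theorem}

\begin{remark}
Some hypothesis is needed in Theorem \ref{T:triv}. The universal Virasoro
vertex algebra with $c=0$ maps onto $\C$. If we take this map as the
projection, then all $\gamma_C$ vanish. We do not know whether Theorem
\ref{T:chiral} holds for every $V$ with $c\ne0$. Our proof does not cover
the case $V_1=0$.
\end{remark}

\section{The proofs}\label{S:proofs}

\subsection{Vector fields at one point}

Let $L_n=-t^{n+1}\partial_t$. For $k\ge-1$ let $\w_k$ be the span of the
$L_n$ with $n\ge k$. We rely on two classical theorems.

\begin{enumerate}
\item[(G)] (Goncharova \cite{Gon}, see \cite[\S2.3]{Fuks}.) For $k,q\ge1$,
\begin{equation*}
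\dim\Ho_q(\w_k,\C)=\binom{q+k-1}{k-1}+\binom{q+k-2}{k-1}.
\end{equation*}
For fixed $q$ this is $O(k^q)$. With $\deg L_n=n$, the space
$\Ho_q(\w_1,\C)$ lies in the degrees $(3q^2\pm q)/2$.
\item[(FF)] (Feigin and Fuchs \cite{FF}, see \cite[Chapters 5, 6]{IK}.) An
irreducible highest weight Virasoro module of central charge $c$ has a
resolution $\dots\to P_1\to P_0$ in which each $P_n$ is a sum of at most two
Verma modules. If the resolution is infinite, then
$c=1-6(p-p')^2/pp'$ with coprime $p,p'\ge2$. In that case the $P_n$ with $n$
large are, up to a shift of $n$, the terms of the resolution of a module of
the $(p,p')$ minimal model. Their highest weights are $pp'n^2/4+O(n)$.
\end{enumerate}

In (FF) the value $c=0$ corresponds to $\{p,p'\}=\{2,3\}$, and this minimal
model consists of the trivial module. All other pairs have $pp'\ge10$. We
write $\Un$ for enveloping algebras and ${}^\vee$ for graded duals.

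\begin{lemma}\label{L:cofree}
$\Ho_*\big(\w_k,\Un(\w_k)^\vee\big)=0$ for $k\ge1$.
\end{lemma}
\begin{proof}
The module is the union of the $\Un(\q)^\vee$, where $\q=\w_k/\w_m$ and
$m>k$. The Hochschild-Serre spectral sequence for
$\Ho_*(\w_k,\Un(\q)^\vee)$ has the terms
\begin{equation*}
\Ho_p\big(\q,\ \Ho_q(\w_m,\C)\otimes\Un(\q)^\vee\big).
\end{equation*}
By (G) the module $\Ho_q(\w_m,\C)$ is graded and finite-dimensional, so it
has a finite filtration with trivial quotients. The space
$\Ho_p(\q,\Un(\q)^\vee)$ is the graded dual of $\Ho^p(\q,\Un(\q))$, which
vanishes for $p<\dim\q$. Hence $\Ho_p(\w_k,\Un(\q)^\vee)=0$ for $p<m-k$. Now
let $m$ tend to infinity.
\end{proof}

\begin{lemma}\label{L:vir}
Let $E$ be a Virasoro module of nonzero central charge. Assume that $L_0$ is
diagonalizable, with finite-dimensional eigenspaces and with eigenvalues in
$h+\Z_{\ge0}$ for some $h\in\C$. Then $\Ho_*(\w_1,E)=0$.
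\end{lemma}
\begin{proof}
The homology is graded by the eigenvalues $s\in h+\Z$ of $L_0$. Fix $s$ and
$q$. Filtering a module by its weights and using (G), we see that
\begin{equation}\label{E:weight}
\Ho_q(\w_1,E')_s=0\quad\text{if all weights of $E'$ exceed }
s+\tfrac12(3q^2+q).
\end{equation}
The module $E$ has a finite filtration in which every quotient either is an
irreducible highest weight module or satisfies the condition in
\eqref{E:weight}. This follows by induction on the total dimension of the
weight spaces up to the bound. So we may assume that $E$ is irreducible.

Then $E$ is its own contragredient. Dualizing (FF) gives a resolution
$E\to J^0\to J^1\to\cdots$ by sums of contragredient Verma modules. As a
$\w_1$-module each summand is $\Un(\w_1)^\vee$. Put
$E^n=\ker(J^n\to J^{n+1})$. Lemma \ref{L:cofree} yields
\begin{equation*}
\Ho_q(\w_1,E)_s\cong\Ho_{q+n}(\w_1,E^n)_s\quad\text{for all }n.
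\end{equation*}
If the resolution is finite we are done. Otherwise the weights of $E^n$ are
at least $\frac52n^2-O(n)$, whereas the bound in \eqref{E:weight} for the
degree $q+n$ is $\frac32n^2+O(n)$. So the right side vanishes for large $n$.
\end{proof}

\begin{lemma}\label{L:growth}
An irreducible highest weight module of central charge zero whose weight
spaces have polynomial growth is trivial.
\end{lemma}
\begin{proof}
By (FF) its character has the form
\begin{equation*}
\epsilon+u^hP(u)\prod_{n\ge1}(1-u^n)^{-1},
\end{equation*}
with a Laurent polynomial $P$. Here $\epsilon=0$ if the resolution is
finite. Otherwise $\epsilon=\pm1$, by comparison with the resolution of the
trivial module. If $P\ne0$, the absolute value of the character grows faster
than every power of $(1-u)^{-1}$ as $u\nearrow1$. So $P=0$, and the module
is trivial.
\end{proof}

\subsection{Vanishing for the vector field algebra}

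Call a $\w_{-1}$-module \emph{admissible} if it is a union of
finite-dimensional $\w_0$-submodules, each annihilated by some $\w_k$. Given
$y\in U$ and a coordinate $t$ at $y$, Taylor expansion turns an admissible
module into an $\La$-module. We say that the module is \emph{placed at} $y$.

\begin{proposition}\label{P:vector}
Let $E_0,\dots,E_n$ be admissible modules, placed at points
$y_0,\dots,y_n\in U$ which need not be distinct. If $\Ho_*(\w_1,E_0)=0$,
then
\begin{equation*}
\Ho_*(\La,E_0\otimes\dots\otimes E_n)=0.
\end{equation*}
\end{proposition}

Let $Y=\{y_0,\dots,y_n\}$. For $k\in\Z$ let $\n_k$ be the space of vector
fields on $U\setminus\{y_0\}$ which have order at least $k+1$ at $y_0$ and
at least $2$ at the other points of $Y$. Then
$[\n_k,\n_l]\subset\n_{k+l}$. Since $U$ is affine, every finite Laurent jet
at $y_0$ is realized by an element of $\bigcup_k\n_k$. In particular
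$\n_1/\n_k=\w_1/\w_k$.

\begin{lemma}\label{L:deep}
Fix $q\ge0$.
\newline
(a) For large $k$ the space $\Ho^q(\n_k,\C)$ has finite dimension $O(k^q)$.
\newline
(b) The algebra $\n_1$ acts trivially on
$R^q=\varinjlim_k\Ho^q(\n_k,\C)$.
\end{lemma}
\begin{proof}
(a) Filter $\n_k$ by the subspaces of fields with poles of order at most
$d-1$ at all points of $A$. The associated graded Lie algebra lies in the
direct sum of $N$ Witt algebras, with degree $d$ corresponding to $L_{-d}$.
By the Riemann-Roch theorem there is a constant $b$, independent of $k$,
such that the component of degree $d$ is zero for $d<k/N-b$ and has the full
dimension $N$ for $d>k/N+b$. So for large $k$ the graded algebra has an
ideal of bounded codimension which is isomorphic to $\w_m^{\oplus N}$, with
$m=O(k)$. By (G), the K\"unneth formula and the Hochschild-Serre sequence,
its $q$-th homology has dimension $O(k^q)$. This bounds
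$\dim\Ho_q(\n_k,\C)$.

(b) The Lie derivative along an element of $\n_{-m}$, $m\ge0$, maps cochains
of $\n_k$ to cochains of $\n_{k+m}$. Hence $\bigcup_l\n_l$ acts on $R^q$.
Let $R_k\subset R^q$ be the image of $\Ho^q(\n_k,\C)$, for $k$ large. It is
stable under $\n_0$ and annihilated by $\n_k$. So the action on any given
vector depends only on a finite jet at $y_0$, and we obtain an action of the
Witt algebra with $L_{-m}R_k\subset R_{k+m}$.

Let $R'$ be the submodule generated by $R_k$. It is a quotient of the module
induced from the finite-dimensional $\w_0$-module $R_k$. By (a) its
generalized $L_0$-eigenspaces have polynomial growth. By Lie's theorem,
applied to $R_k$, it has a finite filtration whose quotients are highest
weight modules. Lemma \ref{L:growth} shows that all their irreducible
subquotients are trivial, so $0$ is the only eigenvalue of $L_0$ on $R'$.
The $L_m$ with $m\ne0$ shift eigenvalues and therefore act by zero. They
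generate the Witt algebra, and (b) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:vector}]
We first show that
\begin{equation}\label{E:n1}
\Ho_*(\n_1,E_0)=0.
\end{equation}
Let $F\subset E_0$ be a finite-dimensional $\w_0$-submodule. For large $k$
the ideal $\n_k$ annihilates $F$, and there is a spectral sequence
\begin{equation*}
\Ho_p\big(\w_1/\w_k,\ \Ho_q(\n_k,\C)\otimes F\big)\ \Longrightarrow\
\Ho_{p+q}(\n_1,F).
\end{equation*}
All its terms are finite-dimensional, so the inverse limit over $k$ is again
a spectral sequence with the same abutment. By Lemma \ref{L:deep}(b) the
limit of the displayed term is dual to
$\Ho^p_{\mathrm{cont}}(\w_1,F^*)\otimes R^q$, where a cochain is called
continuous if it comes from some $\w_1/\w_k$. The $\w_1$-module $F$ has a
finite filtration with trivial quotients. So (G) shows that
$\Ho^p_{\mathrm{cont}}(\w_1,F^*)$ is finite-dimensional and dual to
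$\Ho_p(\w_1,F)$. We obtain a first quadrant spectral sequence
\begin{equation*}
\Ho_p(\w_1,F)\otimes(R^q)^*\ \Longrightarrow\ \Ho_{p+q}(\n_1,F),
\end{equation*}
natural in $F$. Its direct limit over $F$ proves \eqref{E:n1}.

Let $\La_Y\subset\La$ be the subalgebra of fields vanishing on $Y$. By the
Hochschild-Serre sequence of this subalgebra it suffices to prove that
$\Ho_*(\La_Y,E_0\otimes E')=0$ for the modules
\begin{equation*}
E'=\Lambda^j(\La/\La_Y)\otimes E_1\otimes\dots\otimes E_n .
\end{equation*}
Such a module is a union of finite-dimensional modules over solvable jet
algebras $\bigoplus_{y\in Y}\w_0/\w_k$. The ideal $\n_1\subset\La_Y$ maps
into the derived algebra. By Lie's theorem each of these modules has a
filtration with quotients on which $\n_1$ acts trivially. Now \eqref{E:n1}
gives $\Ho_*(\n_1,E_0\otimes E')=0$. Since $\n_1$ is an ideal, the homology
of $\La_Y$ vanishes as well.
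\end{proof}

\subsection{Vanishing for the differential operator algebra}\label{SS:diff}

Let $F_\lambda$ be the Fock module on which $\alpha_0=\lambda$. The vector
$\omega_\alpha$ acts on it by the Sugawara operators. As in Section
\ref{S:setup}, $\Do$ acts on a Fock module placed at a point of $U$, and on
a tensor product of Fock modules with one factor for each point of $A$.

\begin{proposition}\label{P:diff}
Place Fock modules $F_{\lambda_1},\dots,F_{\lambda_n}$ at points
$x_1,\dots,x_n\in U$, and let $M=\bigotimes_{P\in A}F_{\mu_P}$. If two of
the points $x_i$ coincide, then
\begin{equation*}
\Ho_*(\Do,F_{\lambda_1}\otimes\dots\otimes F_{\lambda_n}\otimes M)=0.
\end{equation*}
\end{proposition}

We begin with a local construction. Let
$E=F_{\lambda_1}\otimes\dots\otimes F_{\lambda_r}$, with the diagonal action
of the $\alpha_m$, $m\ge0$, and of the Sugawara operators $L_m$, $m\ge-1$.
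Induce $E$ to a module $\widetilde E$ over the semidirect product of
$\w_{-1}$ with the full Heisenberg algebra, \emph{at level one}. The
Heisenberg action on $\widetilde E$ has its own Sugawara operators $S_m$.
The differences
\begin{equation*}
L'_m=L_m-S_m,\qquad m\ge-1,
\end{equation*}
commute with the Heisenberg algebra and satisfy the relations of $\w_{-1}$.
By the Stone-von Neumann theorem
\begin{equation}\label{E:split}
\widetilde E=F_{\lambda_1+\dots+\lambda_r}\otimes E^\circ,
\end{equation}
where $\alpha_m$ and $S_m$ act on the first factor and $L'_m$ acts on the
second. The space $E^\circ$ is the quotient of $\widetilde E$ by the images
of the $\alpha_m$ with $m<0$. So it equals $E$ as a graded vector space, and
it is an admissible module.

\begin{lemma}\label{L:coset}
If $r\ge2$, then $\Ho_*(\w_1,E^\circ)=0$.
\end{lemma}
\begin{proof}
Write $\alpha_a^{(i)}$ for the modes acting on the $i$-th factor of $E$. The
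terms of $S_m$ which contain a creation operator vanish in $E^\circ$. Hence
for $m\ge2$
\begin{equation*}
L'_m=\sum_i\sum_{a>0}\alpha^{(i)}_{-a}\alpha^{(i)}_{m+a}
-\sum_{i<j}\ \sum_{\substack{a+b=m\\a,b\ge0}}\alpha_a^{(i)}\alpha_b^{(j)}.
\end{equation*}
The graded dual of $E^\circ$ is a polynomial ring in variables
$\xi_a^{(i)}$, $a\ge1$. The transpose of $\alpha_a^{(i)}$ is multiplication
by $\xi_a^{(i)}$, and that of $\alpha_{-a}^{(i)}$ is
$a\,\partial/\partial\xi_a^{(i)}$. So $L'_m$ acts on the dual as
multiplication by
\begin{equation*}
Q_m=\sum_{i<j}\ \sum_{\substack{a+b=m\\a,b\ge1}}\xi_a^{(i)}\xi_b^{(j)},
\end{equation*}
plus terms which raise the polynomial degree by less than two.

We claim that $Q_2,\dots,Q_{l+1}$ is a regular sequence for every $l$. These
polynomials involve only the variables with $a\le l$. On the linear subspace
where $\xi^{(i)}=0$ for $i>2$, they vanish exactly if
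\begin{equation*}
\Big(\sum_{a=1}^l\xi_a^{(1)}t^a\Big)\Big(\sum_{b=1}^l\xi_b^{(2)}t^b\Big)
\equiv0\mod t^{l+2}.
\end{equation*}
This defines a union of linear subspaces of codimension $l$. Therefore the
full zero set, which is a cone, has codimension $l$ too. The claim follows.

Consequently the $Q_m$ are algebraically independent, and the polynomial
ring is free over $\C[Q_2,Q_3,\dots]$. Note here that only finitely many
variables occur in each weight. Filtering by polynomial degree and using the
Poincar\'e-Birkhoff-Witt theorem, we see that $(E^\circ)^\vee$ is a free
graded $\Un(\w_2)$-module. So $E^\circ$ is a direct sum of shifted copies of
$\Un(\w_2)^\vee$. By Lemma \ref{L:cofree} it has no homology over the ideal
$\w_2$, and hence none over $\w_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:diff}]
Let $Y=\{x_1,\dots,x_n\}$. For $y\in Y$ let $E_y$ be the tensor product of
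the Fock modules placed at $y$. Put $\A'=\Oc(U\setminus Y)$. All levels are
now equal to one, so by the residue theorem $\La\ltimes\A'$ acts on
$\bigotimes_y\widetilde E_y\otimes M$. As $\A'/\A$ is the space of all polar
parts at $Y$, this module is induced from the $\Do$-module
$\bigotimes_yE_y\otimes M$. By Shapiro's lemma and \eqref{E:split}, the
homology in question is
\begin{equation}\label{E:shapiro}
\Ho_*\Big(\La\ltimes\A',\ \Phi\otimes\bigotimes_yE_y^\circ\Big).
\end{equation}
Here $\Phi$ is a tensor product of Fock modules, one for each point of
$Y\cup A$, and $\A'$ acts on $\Phi$ only.

Write $\A'=\C\oplus\A''$. The space $\A''$ embeds into the polar parts at
$Y\cup A$, so $\Phi$ is free over $\Sym\A''$. The constant function acts by
a scalar. Hence $\Ho_*(\A',\Phi)$ is either zero or the tensor product of
the coinvariants $\Phi_{\A'}$ with $\Lambda(\C)$.

The algebra $\La$ acts trivially on $\Phi_{\A'}$. This is the well-known
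fact that the coinvariants under $\A'$ are already the coinvariants under
all fields of the Heisenberg vertex algebra \cite[\S\S9.3, 10.1]{FBZ}.
Indeed, let $\varphi$ be an $\A'$-invariant functional and $v\in\Phi$. Then
$\varphi(\alpha(z)\alpha(z')v)\,dz\,dz'$ extends to a bidifferential on
$(U\setminus Y)^2$ with polar part $\varphi(v)(z-z')^{-2}$. Its regular part
on the diagonal continues $2\varphi(Y(\omega_\alpha,z)v)$ to $U\setminus Y$,
and the residue theorem gives the invariance of $\varphi$ under $\La$.

Thus the Hochschild-Serre sequence of \eqref{E:shapiro} for the ideal $\A'$
has the terms
\begin{equation*}
\Ho_p\Big(\La,\bigotimes_yE_y^\circ\Big)\otimes\Ho_q(\A',\Phi).
\end{equation*}
One of the $E_y$ has at least two factors. So these terms vanish by Lemma
\ref{L:coset} and Proposition \ref{P:vector}.
\end{proof}

\subsection{Moving the points}

Let $\h$ and $\h'$ be the dg Lie algebras built from $W$ and $W'$ in the
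same way as $\GG$ is built from $V$. They contain $\z$ and map to $\GG$.
There are quasi-isomorphisms $\h/\z\to\La$ and $\h'/\z\to\Do$.

\begin{proposition}\label{P:move}
(a) For $n\ge1$ we have
$\Ho_*\big(\h,h(U^n,\B^{\boxtimes n})\big)=0$.
\newline
(b) If $V$ contains a Heisenberg vector, then for every $n$ the map
\begin{equation*}
h(U^n,\B^{\boxtimes n})\otimes M\longrightarrow
h(U^n\setminus\Delta,\B^{\boxtimes n})\otimes M
\end{equation*}
induces an isomorphism on $\Ho_*(\h',-)$.
\end{proposition}
\begin{proof}
The terms of $\B^{\boxtimes n}$ are projective $\D$-modules. So we may
replace $h$ by the de Rham complex, and then $\B$ by $\V\otimes\Omega$.
These quasi-isomorphisms respect the action of $\GG$, because that action is
$\D$-linear. On the resulting complexes $\z$ acts by zero. Filtering by the
number of factors from the central subalgebra $\z$, we see that it suffices
to prove vanishing for $\La$ in place of $\h$, and for $\Do$ in place of
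$\h'$.

Put $\mathcal R=\Oc(U^n)$, and in the two cases let
\begin{equation*}
B=C_*\big(\La,\Gamma(U^n,\V^{\boxtimes n})\big),\qquad
B=C_*\big(\Do,\Gamma(U^n,\V^{\boxtimes n})\otimes M\big).
\end{equation*}
Since the action \eqref{E:action} is $\Oc$-linear, $B$ is a complex of flat
$\mathcal R$-modules. Filter the de Rham complex by the degree of forms. It
remains to show that $B\otimes_{\mathcal R}\mathcal N$ is acyclic, where
$\mathcal N=\Omega^j(U^n)$ in case (a) and
$\mathcal N=\Omega^j(U^n\setminus\Delta)/\Omega^j(U^n)$ in case (b).

For this it is enough that $B\otimes\kappa(\mathfrak p)$ be acyclic for all
primes $\mathfrak p$ of $\mathcal R$ in case (a), and for all primes in
$\Delta$ in case (b). Indeed, suppose this holds, and let $\mathfrak p$ be
maximal among these primes with $B/\mathfrak pB$ not acyclic. Then every
$f\notin\mathfrak p$ acts bijectively on the homology of $B/\mathfrak pB$.
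So this homology is that of $B\otimes\kappa(\mathfrak p)$, a contradiction.
Finally, $\mathcal N$ is a union of modules with finite filtrations by such
$\mathcal R/\mathfrak p$.

Let $K$ be an algebraic closure of $\kappa(\mathfrak p)$. As an abstract
field $K$ is isomorphic to $\C$, so the preceding subsections apply to the
curve $U_K$. The prime $\mathfrak p$ gives points $x_1,\dots,x_n\in U(K)$.
The complex $B\otimes K$ is the Chevalley-Eilenberg complex for copies of
$V\otimes K$ placed at these points, tensored with $M$ in case (b).

If $V$ contains a Heisenberg vector, then $\alpha_0$ acts locally finitely
on $V$ and on each $M_P$. By the Stone-von Neumann theorem each of them is a
union of Heisenberg modules having finite filtrations by Fock modules. In
case (b) two of the $x_i$ coincide, so Proposition \ref{P:diff} gives the
acyclicity. In case (a), $V$ is admissible for the modes of $\nu$, and
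$\Ho_*(\w_1,V)=0$. This is Lemma \ref{L:vir}, applied to $V$ if
$\nu=\omega$, and to the Fock modules if $\nu=\omega_\alpha$. Now apply
Proposition \ref{P:vector}.
\end{proof}

\subsection{Conclusion of the proofs}

We use the following observation, for $\h$ and for $\h'$.

\begin{lemma}\label{L:trick}
Let $C$ be a dg $\h$-module which is bounded below. Assume that the elements
of degree zero of $\h$ act trivially on the homology of $C$. If
$\Ho_*(\h,C)=0$, then $C$ is acyclic.
\end{lemma}
\begin{proof}
The algebra $\h$ lives in degrees $\ge0$. If $\Ho_m(C)$ were the lowest
nonzero homology group, then $\Ho_m(\h,C)$ would be its space of
coinvariants, which is $\Ho_m(C)$ itself.
\end{proof}

Put $Z=C_*(\z,\C)=\Sym(\z[1])$, where $\Sym$ is taken in the graded sense.
This is a connected commutative dg algebra. The complex $C_*(\GG,M)$ is a
semifree dg $Z$-module, and
\begin{equation}\label{E:base}
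C_*(\GG,M)\otimes_Z\C=C_*(\GG/\z,M)\simeq C_*(\G,M).
\end{equation}
The same holds with trivial coefficients.

\begin{proof}[Proof of Theorem \ref{T:triv}]
(a) Filter $C=C_*(\GG,\C)/\C$ by the number $n\ge1$ in \eqref{E:CE}. The
filtration is increasing and exhaustive. Up to a shift, its quotients are
direct summands of the modules in Proposition \ref{P:move}(a). So
$\Ho_*(\h,C)=0$. A Lie algebra acts trivially on its own homology, and Lemma
\ref{L:trick} shows that $C$ is acyclic.

(b) The projection $\pi$ splits $\GG$ as a complex into $\z$ and $\GG/\z$.
The $\z$-component of the bracket is a chain map
$\tau:C_*(\GG/\z,\C)\to\z[2]$. It extends to a map of dg coalgebras
\begin{equation*}
\phi:C_*(\GG/\z,\C)\longrightarrow\Sym(\z[2]).
\end{equation*}
The complex $C_*(\GG,\C)$ is $Z\otimes C_*(\GG/\z,\C)$ with the differential
twisted by $\tau$. It is mapped by $\mathrm{id}\otimes\phi$ to the Koszul
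complex $Z\otimes\Sym(\z[2])$. Both are semifree over $Z$, and by (a) both
are resolutions of $\C$. Tensoring with $\C$ over $Z$, we find that $\phi$
is a quasi-isomorphism. Now dualize and use \eqref{E:z}. It follows that
$\Ho^*(\G,\C)$ is the free graded commutative algebra on $\Ho^1(U,\C)^*$ in
degree two and one class in degree three. By the definition of $\tau$ the
generators of degree two are the classes \eqref{E:geom}.

(c) Consider the Hochschild-Serre sequence of the central ideal
$\Ho^1(U,\C)\subset\Gh$. By (b) its second page is the Koszul complex of the
classes $[\gamma_C]$, tensored with $\Lambda(\theta)$. Hence
$\Ho^*(\Gh,\C)=\Lambda(\theta)$. A central extension with vanishing first
and second homology is universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:chiral}]
(a) Let $C$ be the cone of $\rho$, filtered by the number $n$ in
\eqref{E:CE} and \eqref{E:chiral}. Proposition \ref{P:move}(b) gives
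$\Ho_*(\h',C)=0$. By (C1) we may apply Lemma \ref{L:trick}, so $C$ is
acyclic.

(b) Put $Z'=C_*^{\ch}(\C,\C)$. Take the exterior product of a chain in $Z'$
with a chain in $C_*^{\ch}(V,M)$. There is no pole between the two groups of
variables, and the operator product with the vacuum is regular. So the
differential satisfies the Leibniz rule for this product. Thus $Z'$ is a
commutative dg algebra and $C_*^{\ch}(V,M)$ is a dg $Z'$-module. The map
$\rho$ is linear with respect to the natural homomorphism $Z\to Z'$. By (a)
and \eqref{E:base},
\begin{equation*}
C_*(\G,M)\simeq C_*^{\ch}(V,M)\otimes^{\mathbf L}_Z\C
\simeq C_*^{\ch}(V,M)\otimes^{\mathbf L}_{Z'}
\big(Z'\otimes^{\mathbf L}_Z\C\big).
\end{equation*}
By (C2) the unit $\C\to Z'$ is a quasi-isomorphism, so the derived tensor
product over $Z'$ may be taken over $\C$. The map $Z'\to\Ho_0(Z')=\C$ is a
quasi-isomorphism of $Z$-modules. Therefore
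\begin{equation*}
Z'\otimes^{\mathbf L}_Z\C\simeq\C\otimes^{\mathbf L}_Z\C\simeq\Sym(\z[2]).
\end{equation*}
By the previous proof this complex has the homology $\Ho_*(\G,\C)$.
\end{proof}

\section{An application: local cocycles}\label{S:local}

Let $A=I\cup O$ be a splitting into two nonempty sets. Let $\gamma_S$ be the
geometric cocycle of a cycle separating $I$ from $O$. For a section $s$ of
$\V_{\le d}\otimes\Omega$ over $U$, let $\ord_Is$ and $\ord_Os$ be its
minimal orders at the points of $I$ and of $O$.

\begin{definition}
A 2-cocycle $\gamma$ of $\G$ is \emph{local} if for every $d$ there is an
$m$ with the following property. For sections $s,s'$ of
$\V_{\le d}\otimes\Omega$ we have $\gamma(s,s')=0$ whenever
\begin{equation*}
\ord_Is+\ord_Is'>m\quad\text{or}\quad\ord_Os+\ord_Os'>m.
\end{equation*}
\end{definition}

For vector fields these are the two bounds in the definition of locality in
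\cite{Schl}. They are expressed here through the filtrations of the
almost-grading and of the inverted grading, see \cite[Remark 2.5]{Schl}. The
bound is allowed to depend on $d$, because the order of the bracket
\eqref{E:action} does.

\begin{theorem}\label{T:local}
Assume \eqref{E:hyp}. The space of classes in $\Ho^2(\G,\C)$ which contain a
local cocycle is one-dimensional, and it is spanned by $[\gamma_S]$.
\end{theorem}
\begin{proof}
On $\V_{\le d}$ the integrand in \eqref{E:geom} is given by a bidifferential
operator with meromorphic coefficients. The value of $\gamma_S$ can be
computed from the residues at $I$ or from those at $O$. So $\gamma_S$ is
local. Its class is nonzero by Theorem \ref{T:triv}(b).

Conversely, let $\gamma$ be local. By the same theorem
$[\gamma]=[\gamma_C]$ for some $C$. By \cite[Theorem 4.5]{Schl} the pullback
of $\gamma$ to $\La$ is cohomologous to a multiple of $\gamma_S$. After
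subtracting this multiple we may assume that $\gamma_C$ is a coboundary on
$\La$. We have to show that $C=0$.

Let $a\in\A$ and $e,f\in\La$. The bracket of vector fields has order one, so
\begin{equation*}
\sum_{i=0}^3(-1)^i\binom3i\,[a^ie,a^{3-i}f]=0.
\end{equation*}
Hence the same alternating sum of values of $\gamma_C$ vanishes. By
\eqref{E:vec} that sum is a nonzero multiple of
$\int_C(e\cdot a)(f\cdot a)\,da$. These differentials span an
$\A$-submodule of $\Omega(U)$ and have no common zero. So they span
$\Omega(U)$, and $C=0$.
\end{proof}

\section{An application: conformal blocks of affine and lattice algebras}
\label{S:blocks}

Let $\mathfrak g$ be a finite-dimensional simple Lie algebra, and let the
level $k$ be neither zero nor critical. A suitably normalized element of a
Cartan subalgebra is a Heisenberg vector in the affine vertex algebra of
level $k$ and in each of its nonzero quotients. So Theorem \ref{T:chiral}
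applies to the Wess-Zumino-Witten models, and to the simple affine algebras
at nonzero admissible levels. It also applies to the vertex algebra of any
nonzero positive definite even lattice. In all these cases
\begin{equation*}
\Ho_1^{\ch}(X;V,M)\cong\Ho_1(\G,M).
\end{equation*}
So the first chiral homology group, studied in \cite{EH,CEGH}, is in every
genus an ordinary first homology group of a Lie algebra.

More generally, Theorem \ref{T:chiral}(b) shows that the chiral homology is
finite-dimensional in each degree if and only if $\Ho_*(\G,M)$ is. In that
case
\begin{equation*}
\sum_q\dim\Ho_q^{\ch}(X;V,M)\,u^q
=\frac{(1-u^2)^{2g+N-1}}{1+u^3}\,\sum_q\dim\Ho_q(\G,M)\,u^q .
\end{equation*}
For a lattice vertex algebra with vacuum modules at the punctures, the
higher chiral homology vanishes \cite[\S\S4.4, 4.9]{BD}. There we obtain
\begin{equation*}
\Ho_*(\G,M)\cong M_\G\otimes\Ho_*(\G,\C),
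\end{equation*}
where $M_\G$ is the space of coinvariants, dual to the conformal blocks.

\end{document}
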